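\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\omb}{\overline{\Omega}}
\newcommand{\ts}{\tilde\sigma}
\newcommand{\tu}{\tilde u}
\newcommand{\tH}{\tilde H}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Stability for AET with a single power density]{Stability for Acousto-Electric Tomography with a single power density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Acousto-Electric Tomography with one experiment. The data are a boundary voltage, the corresponding boundary current and the interior power density. We prove that they determine a smooth conductivity in the whole body, with H\"older stability of every exponent less than one, under a condition on the power density which allows critical points. In the plane, a well chosen voltage guarantees the condition for all smooth conductivities. In any dimension it holds for every smooth conductivity and almost every voltage, and also for every well chosen voltage and an open dense set of conductivities. The conductivity need not be known on the boundary.
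\end{abstract}
\maketitle

\section{Introduction}

Hybrid imaging techniques obtain contrast from one physical phenomenon and resolution from another. In Acousto-Electric Tomography (AET), a body carrying an electric current is perturbed by ultrasound, and the resulting changes in the boundary measurements reveal the power dissipated at each interior point \cite{ABCTF,B1}. We take this power density as given and ask whether it determines the conductivity.

Let $\om\subset\RR^n$, $n\geq2$, be the body and $\sigma>0$ its conductivity. The potential generated by a voltage $f$ solves
\begin{equation}\label{pb}
\left\{\begin{array}{ll}
\dive(\sigma\nabla u)=0 & \textrm{in }\om,\\[1mm]
u=f & \textrm{on }\der\om.
\end{array}\right.
\end{equation}
One experiment provides $f$, together with the current and the power density
\begin{equation}\label{data}
g=\sigma\der_\nu u\ \textrm{ on }\der\om,\qquad H=\sigma|\nabla u|^2\ \textrm{ in }\om .
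\end{equation}

Much is known when several experiments are performed. Two potentials suffice in the plane \cite{CFGK}. In higher dimensions, uniqueness and stability are proved in \cite{BBMT,MB} for families of potentials whose gradients span $\RR^n$ at each point. Ellipticity of the linearized problem is analyzed in \cite{KS,B2}, and generic or random families of voltages with spanning gradients are constructed in \cite{AC,Al}.

The problem with one experiment goes back to \cite{ABCTF}. Elimination of $\sigma$ leads to the $0$-Laplace equation
\begin{equation}\label{zero}
\dive\Big(H\frac{\nabla u}{|\nabla u|^2}\Big)=0 .
\end{equation}
The closest earlier work is that of Bal \cite{B1}, who treated \eqref{zero} as a quasilinear wave equation with time direction $\nabla u$. He assumes that $f$, $g$, $H$ and $\sigma_{|\der\om}$ are known, and that
\begin{equation}\label{X}
|\nabla u|\geq c>0 .
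\end{equation}
He obtains uniqueness and stability in the domain of influence of the space-like part of $\der\om$, which is in general only a part of $\om$. His global results concern special geometries without critical points, or voltages built from complex geometrical optics solutions, which depend on $\sigma$. He also notes that the linearized problem may fail to be injective if only $f$ and $H$ are given. The recovery of $\sigma_{|\der\om}$ from one experiment is studied in \cite{BR}. To our knowledge, it has remained open whether one experiment determines $\sigma$ throughout a general body.

Condition \eqref{X} is a real obstacle. If $n\geq3$, for every voltage there is an open set of smooth conductivities for which $u$ has a critical point \cite{ABD}. Critical points therefore cannot be removed by a perturbation, and at each of them the time direction of \eqref{zero} is undefined.

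Alessandrini, Di Cristo, Francini and Vessella \cite{ADFV} overcame the same obstacle in quantitative photoacoustic tomography. They choose the boundary datum so that the Hopf lemma keeps critical points away from $\der\om$, and they bound the interior vanishing rate of $\nabla u$ by unique continuation. An interpolation argument, which they attribute to Sincich, then removes the weight $|\nabla u|^2$ from an estimate of \cite{A}. Our purpose is to use this idea to prove global uniqueness and stability for AET with one experiment.

In our problem the potential is not measured. It has to be recovered from \eqref{zero}, level after level, and the idea of \cite{ADFV} must be applied inside this evolution. We remove a $\delta$-neighborhood of the critical set and prove an energy estimate on the rest of the domain, with a constant of order $\delta^{-K}$. The bound on the vanishing rate shows that each critical point is close to a ball on which $u$ is markedly smaller, that is, a ball lying in its past (Lemma \ref{quc}). Interpolation from that ball fills the hole with an error $\delta^N$. Since $K$ does not depend on $N$, the estimate passes through the critical level (Proposition \ref{linear}). A second interpolation takes us from the potential to the conductivity. The energy multiplier is the classical one for wave equations, see \cite{B1} and \cite[Section 24.1]{Ho}, and the competition between $\delta^{-K}$ and $\delta^N$ is familiar from uniqueness for Fuchsian equations.

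The resulting theorem has three features.
\begin{enumerate}
\item It holds in the whole of an arbitrary smooth body, and the two conductivities need not be close or agree anywhere.
\item Condition \eqref{X} is replaced by a condition on the datum $H$ which allows critical points.
\item This condition can be enforced without knowing $\sigma$: by a fixed voltage if $n=2$, and almost surely by a random voltage if $n\geq3$.
\end{enumerate}
We work with smooth conductivities. For $n\geq3$ we do not decide whether uniqueness also holds for the exceptional pairs $(\sigma,f)$ which violate the condition.

Section \ref{Sec2} contains the hypotheses, the stability estimate (Theorem \ref{main}) and the choices of voltage (Theorem \ref{choice}). The tools are collected in Section \ref{Sec3}, and the two theorems are proved in Sections \ref{Sec4} and \ref{Sec5}.

\section{Assumptions and Main Results}\label{Sec2}

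Let $\om\subset\RR^n$ be a bounded connected open set with $C^\infty$ boundary. We write $\nu$ for the outer unit normal and $\nabla_T$ for the tangential gradient. Given $\lambda\geq1$ and positive numbers $M_0,M_1,\dots$, we consider conductivities $\sigma\in C^\infty(\omb)$ with
\begin{equation}\label{hs}
\lambda^{-1}\leq\sigma\leq\lambda,\qquad \|\sigma\|_{C^m(\omb)}\leq M_m\ \textrm{ for every }m,
\end{equation}
and voltages $f\in C^\infty(\der\om)$ with
\begin{equation}\label{hf}
\|f\|_{C^m(\der\om)}\leq M_m\ \textrm{ for every }m .
\end{equation}

Our substitute for \eqref{X} is a Harnack type condition. It says that $H$ becomes small only on approaching its zeros.

\begin{definition}\label{reg}
Let $L\geq1$ and $Z=\{x\in\omb: H(x)=0\}$. We say that $H$ has \emph{regular zeros}, with constant $L$, if $H\geq L^{-1}$ on $\der\om$, the set $Z$ has at most $L$ connected components, and
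\begin{equation}\label{harn}
H(y)\leq L\,H(x)\quad\textrm{whenever }x,y\in\omb,\ |y-x|\leq\dist(x,Z).
\end{equation}
Here $\dist(x,\emptyset)=\infty$.
\end{definition}

\begin{rem}\label{product}
Suppose that $Z_1,\dots,Z_J\subset\om$ are compact and connected, that $k_j\geq1$, and that
\begin{equation}\label{prod}
C^{-1}\prod_{j=1}^J\dist(x,Z_j)^{2k_j}\leq H(x)\leq C\prod_{j=1}^J\dist(x,Z_j)^{2k_j}\quad\textrm{in }\omb .
\end{equation}
Then $H$ has regular zeros, because $\dist(y,Z_j)\leq2\dist(x,Z_j)$ for $x,y$ as in \eqref{harn}. The case $J=0$ is \eqref{X}.

We call $u$ a \emph{Morse potential} if $\nabla u\neq0$ on $\der\om$ and $\nabla^2u$ is invertible at every critical point. For such a potential, \eqref{prod} holds with single points $Z_j$ and $k_j=1$. Zeros of higher order and curves of critical points are also allowed. On the other hand, \eqref{harn} fails near the origin for the harmonic function $x_1^2-x_2^2+x_3^3-3x_1^2x_3$.
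\end{rem}

We refer to $\om$, $\lambda$, $(M_m)$ and $L$ as the \emph{a-priori data}. We compare two pairs $(\sigma,f)$ and $(\ts,\tilde f)$, and denote by $u,g,H$ and $\tu,\tilde g,\tH$ the corresponding quantities in \eqref{pb}, \eqref{data}.

\begin{theo}\label{main}
Let both pairs satisfy \eqref{hs} and \eqref{hf}, and let $H$ have regular zeros with constant $L$. If
\begin{equation}\label{err}
\|H-\tH\|_{L^2(\om)}+\|f-\tilde f\|_{L^2(\der\om)}+\|g-\tilde g\|_{L^2(\der\om)}\leq\ep,
\end{equation}
then, for every $\theta\in(0,1)$,
\begin{equation}\label{thesis}
\|\sigma-\ts\|_{L^\infty(\om)}\leq C\ep^{\theta},
\end{equation}
where $C$ depends only on $\theta$ and on the a-priori data. In particular, if $H$ has regular zeros, then $(f,g,H)$ determines $\sigma$ among all positive functions in $C^\infty(\omb)$.
\end{theo}

Nothing is assumed about the zeros of $\tH$. Since errors are allowed in both $f$ and $g$, it does not matter which of the two is applied and which is measured.

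We now describe two ways of selecting the voltage.

\begin{definition}\label{wc}
A nonconstant $f\in C^\infty(\der\om)$ is \emph{well chosen} if $\nabla_Tf$ vanishes only at points where $f$ attains its global maximum or its global minimum.

A \emph{random voltage} is a series $f=\sum_{i\geq1}\xi_i\varphi_i$, where the $\xi_i$ are independent and uniformly distributed in $[-1,1]$, the functions $\varphi_i\in C^\infty(\der\om)$ span a dense subspace of $C^2(\der\om)$, and $\sum_i\|\varphi_i\|_{C^m(\der\om)}<\infty$ for every $m$.
\end{definition}

Smooth unimodal data in the sense of \cite{ADFV} are well chosen, and so is $f=x_1$ when $\om$ is convex. On any $\om$ one can take a bump function which is radial in a boundary chart, with negative radial derivative between its center and the edge of its support.

\begin{theo}\label{choice}
\begin{enumerate}
\item[(i)] Let $n=2$ and let $f$ be well chosen. There is $L$ such that $H$ has regular zeros with constant $L$ for every $\sigma$ satisfying \eqref{hs}.
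\item[(ii)] Let $n\geq2$ and let $f$ be a random voltage. For every positive $\sigma\in C^\infty(\omb)$, almost surely $u$ is a Morse potential. Moreover, for every $\alpha>0$ there is $L$ such that, for each $\sigma$ satisfying \eqref{hs}, $H$ has regular zeros with constant $L$ with probability at least $1-\alpha$.
\item[(iii)] Let $n\geq2$ and let $f$ be well chosen. Then $u$ is a Morse potential for an open dense set of positive $\sigma\in C^\infty(\omb)$.
\end{enumerate}
\end{theo}

Thus in the plane one fixed experiment determines every smooth conductivity, and \eqref{thesis} is uniform over the class \eqref{hs}. In any dimension, every smooth conductivity is almost surely determined by one random experiment. The exceptional null set does not depend on the competing conductivity $\ts$.

\section{Auxiliary results}\label{Sec3}

We use three classical facts about $\dive(\sigma\nabla u)=0$ with $\sigma$ smooth and positive. By the Schauder estimates \cite[Chapter 6]{GT}, the solution $u\in C^\infty(\omb)$ of \eqref{pb} depends continuously on $(\sigma,f)$, and each $\|u\|_{C^m(\omb)}$ is bounded under \eqref{hs}, \eqref{hf}. By the Hopf lemma \cite[Lemma 3.4]{GT}, a nonconstant solution has $\der_\nu u\neq0$ at the points of global maximum and minimum of $f$. By unique continuation \cite{GL}, a solution in a connected open set is zero if it vanishes to infinite order at an interior point, or if its Cauchy data vanish on a nonempty open smooth piece of the boundary.

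In this section and the next, the hypotheses of Theorem \ref{main} are in force. Unless stated otherwise, constants depend only on the a-priori data. We write $C_N$ for constants which may also depend on an integer $N$.

Since $H\geq L^{-1}$ on $\der\om$, there are $\rho\in(0,1]$ and $c_0>0$ such that
\begin{equation}\label{layer}
|\nabla u(x)|\geq c_0\quad\textrm{if }\dist(x,\der\om)\leq2\rho .
\end{equation}
We set
\begin{gather*}
\om'=\{x\in\om:\dist(x,\der\om)\geq\rho\},\qquad \om_t=\{x\in\om:u(x)<t\},\\
d(x)=\min\{\rho,\dist(x,Z)\},\qquad e=\frac{\nabla u}{|\nabla u|}\ \textrm{ in }\omb\setminus Z .
\end{gather*}

The first lemma is our counterpart of the bound on the vanishing rate in \cite[Lemma 3.3]{ADFV}. It does not use \eqref{harn}.

\begin{lem}\label{quc}
There are an integer $k\geq2$ and constants $c_1\in(0,1)$, $r_0\in(0,\rho)$ with the following property. For every $x\in\om'$ and $0<r\leq r_0$, the ball $B_r(x)$ contains a ball of radius $c_1r$ on which
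\begin{equation}\label{past}
u<u(x)-c_1r^k\qquad\textrm{and}\qquad|\nabla u|\geq c_1r^k .
\end{equation}
\end{lem}

\begin{proof}
The pairs $(\sigma,f)$ which satisfy \eqref{hs}, \eqref{hf} and $H\geq L^{-1}$ on $\der\om$ form a compact subset of $C^\infty(\omb)\times C^\infty(\der\om)$, and their potentials are not constant. By unique continuation, for each such pair and each $x\in\om'$ some derivative of $u$ of positive order is nonzero at $x$. This is an open condition on $(\sigma,f,x)$. A finite covering gives $k\geq2$ and $c>0$ such that
\[
m(r):=\sum_{1\leq|\gamma|\leq k}r^{|\gamma|}|\der^\gamma u(x)|\geq c\,r^k\qquad\textrm{for }x\in\om',\ 0<r\leq1 .
\]
For $r<\rho$ let $v(y)=(u(x+ry)-u(x))/m(r)$, and let $Q$ be the Taylor polynomial of $v$ of degree $k$ at $0$. Then
\begin{equation}\label{normQ}
Q(0)=0,\qquad\sum_{1\leq|\gamma|\leq k}|\der^\gamma Q(0)|=1,
\end{equation}
and $\|v-Q\|_{C^2(B_1)}\leq Cr^{k+1}/m(r)\leq Cr$. The equation gives $|\Delta v|\leq Cr|\nabla v|\leq Cr$, hence $|\Delta Q|\leq Cr$ in $B_1$. Let $\mathcal Q$ be the compact set of harmonic polynomials of degree at most $k$ which satisfy \eqref{normQ}. As $Q$ varies in a finite dimensional space, for small $r$ it lies within $Cr$ of $\mathcal Q$ in $C^1(B_1)$, and so does $v$.

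By the strong maximum principle, each $Q_0\in\mathcal Q$ is negative on an open subset of $B_1$, and its gradient is nonzero somewhere in that subset. By compactness there is $c'>0$ such that each $Q_0\in\mathcal Q$ satisfies $Q_0\leq-2c'$ and $|\nabla Q_0|\geq2c'$ on some ball of radius $c'$ in $B_1$. For small $r$ we obtain $v\leq-c'$ and $|\nabla v|\geq c'$ on such a ball. Scaling back gives \eqref{past}.
\end{proof}

The function $u$ is constant on each connected component of $Z$, since the image of the component is connected and has measure zero by Sard's theorem. Let $t_1,\dots,t_J$, with $0\leq J\leq L$, be the values of $u$ on $Z$.

\begin{lem}\label{geom}
In $\omb\setminus Z$ we have
\begin{equation}\label{g1}
|\nabla u|\geq c\,d^k,\qquad|\nabla^2u|\leq C\,\frac{|\nabla u|}{d},\qquad|\nabla e|\leq\frac Cd ,
\end{equation}
and
\begin{equation}\label{g2}
\min_j|u-t_j|\leq C\,d\,|\nabla u|\qquad\textrm{where }d<\rho .
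\end{equation}
\end{lem}

\begin{proof}
If $x\notin\om'$, then $d(x)=\rho$ and $|\nabla u(x)|\geq c_0$ by \eqref{layer}, so the assertions are immediate. If $x\in\om'\setminus Z$, the ball $B_{d(x)}(x)$ lies in $\om$, and $|\nabla u|\leq C|\nabla u(x)|$ on it by \eqref{harn}. Lemma \ref{quc} with $r=\min\{d(x),r_0\}$ gives the first inequality in \eqref{g1}. The interior Schauder estimate for $u-u(x)$ on $B_{d(x)}(x)$ gives the second, which implies the third. For \eqref{g2}, integrate $\nabla u$ along the segment from $x$ to a nearest point of $Z$.
\end{proof}

Next we show that near any point one finds either a lower level of $u$ or a boundary point at which $\nabla u$ is almost normal.

\begin{lem}\label{descent}
There is $s_0>0$ such that, for every $x\in\omb$ and $0<s\leq s_0$, there is $y\in\omb$ with $|y-x|\leq s$ which satisfies at least one of the conditions
\[
\textrm{\rm(a)}\ \ u(y)\leq u(x)-s^{k+1},\qquad\qquad\textrm{\rm(b)}\ \ y\in\der\om\ \textrm{ and }\ |\nabla_Tf(y)|\leq s .
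\]
\end{lem}

\begin{proof}
Take $s_0<\min\{r_0,c_0,c_1\}$. If $x\in\om'$, Lemma \ref{quc} gives (a). Otherwise, let $y$ minimize $u(y)+s|y-x|$ over $\omb\cap\overline{B_s(x)}$. If $|y-x|=s$, then $u(y)\leq u(x)-s^2$, and (a) holds. If $|y-x|<s$ and $y\in\om$, minimality gives $|\nabla u(y)|\leq s$, which contradicts \eqref{layer}. If $|y-x|<s$ and $y\in\der\om$, minimality along curves in $\der\om$ gives (b).
\end{proof}

The interpolation step of \cite{ADFV} uses a Lipschitz bound. We need a version of arbitrary order.

\begin{lem}\label{interp}
Let $N\geq2$, $x\in\omb$ and $0<r\leq1$, and let $B\subset\om\cap B_r(x)$ be a ball of radius $\kappa r$. For every $F\in C^N(\omb)$,
\begin{equation}\label{int}
|F(x)|+r|\nabla F(x)|\leq C\left(r^{-n/2}\|F\|_{L^2(B)}+r^N\|F\|_{C^N(\omb)}\right),
\end{equation}
where $C$ depends only on $\om$, $N$ and $\kappa$.
\end{lem}

\begin{proof}
Extend $F$ to $\RR^n$ with comparable $C^N$ norm, and let $T$ be its Taylor polynomial of degree $N-1$ at $x$. Then $|F-T|\leq Cr^N\|F\|_{C^N(\omb)}$ on $B$. By scaling and the equivalence of norms on polynomials of degree less than $N$, we have $|T(x)|+r|\nabla T(x)|\leq Cr^{-n/2}\|T\|_{L^2(B)}$. The two bounds give \eqref{int}.
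\end{proof}

Since $\der\om$ is smooth, for all small $r$ and all $x\in\omb$ the set $\om\cap B_r(x)$ contains a ball of radius $r/4$.

We come to the central estimate. It concerns a linear wave equation with time function $u$, which is only assumed to hold at distance more than $\delta$ from the critical set.

\begin{prop}\label{linear}
Given $C_*>0$, there are $K>0$ and $\delta_0>0$, depending only on $C_*$ and on the a-priori data, for which the following holds. Let $0<\delta\leq\delta_0$, $t\in\RR$ and
\[
G=\{x\in\omb:\ u(x)<t,\ d(x)>\delta\}.
\]
Let $A\in C^1(G)$ be a symmetric matrix field such that, in the operator norm,
\begin{equation}\label{hA}
|A-\sigma(I-2e\otimes e)|\leq\frac1{6\lambda},\qquad|\nabla A|\leq\frac{C_*}{d}\qquad\textrm{in }G .
\end{equation}
Then, for every $w\in C^\infty(\omb)$ and every integer $N\geq1$,
\begin{equation}\label{lin}
\int_{\om_t}|\nabla w|^2\leq C_N\,\delta^{-K}S,
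\end{equation}
where $C_N$ may depend on $C_*$, and
\begin{align*}
S={}&\int_{G}|\dive(A\nabla w)|^2+\int_{G\cap\der\om}|\nabla w|\big(|A\nabla w\cdot\nu|+|\nabla_Tw|\big)\\
&+\delta^{2N}\|w\|^2_{C^{kN+1}(\omb)} .
\end{align*}
\end{prop}

\begin{proof}
We may assume that $t\leq\max u+1$, and we take $\delta_0<\rho/2$. For $\tau\leq t$ put $E(\tau)=\int_{\om_\tau}|\nabla w|^2$.

\emph{Step 1: the energy current.} In $G$ define
\[
P=(A\nabla w\cdot\nabla w)\,e-2(e\cdot\nabla w)\,A\nabla w .
\]
If $A$ were equal to $\sigma(I-2e\otimes e)$, we would have $P\cdot e=\sigma|\nabla w|^2$. Hence \eqref{hA} gives
\begin{equation}\label{P1}
P\cdot e\geq\frac1{2\lambda}|\nabla w|^2,\qquad|P|\leq C|\nabla w|^2 .
\end{equation}
Because $A$ is symmetric, the second derivatives of $w$ cancel in $\dive P+2(e\cdot\nabla w)\dive(A\nabla w)$. The remaining terms are quadratic in $\nabla w$ and contain one derivative of $A$ or of $e$. By \eqref{g1}, \eqref{hA} and $d\leq1$,
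\begin{equation}\label{P2}
|\dive P|\leq\frac{C_1}{d}|\nabla w|^2+|\dive(A\nabla w)|^2 .
\end{equation}
On $G\cap\der\om$ we have $A\nabla w\cdot\nabla w=\der_\nu w\,(A\nabla w\cdot\nu)+A\nabla w\cdot\nabla_Tw$, so that
\begin{equation}\label{P3}
|P\cdot\nu|\leq C|\nabla w|\big(|A\nabla w\cdot\nu|+|\nabla_Tw|\big).
\end{equation}
This bound holds whether the boundary is space-like, time-like or characteristic.

\emph{Step 2: a weight with polynomial loss.} Let
\[
\beta(s)=1+\sum_{j=1}^J\frac1{|s-t_j|+\delta^{k+1}} .
\]
By Lemma \ref{geom}, $d|\nabla u|\geq c$ where $d=\rho$, and $d|\nabla u|\geq c(\min_j|u-t_j|+\delta^{k+1})$ where $\delta<d<\rho$. Therefore
\begin{equation}\label{beta}
\frac1d\leq C_2\,\beta(u)\,|\nabla u|\qquad\textrm{in }G .
\end{equation}
Set $\Lambda=2\lambda C_1C_2$ and
\[
\omega(s)=\exp\Big(-\Lambda\int_{\min u}^s\beta\Big),\qquad\psi(s)=(\tau-s)_+\,\omega(s).
\]
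The integral of $\beta$ over the range of $u$ is at most $C\log(1/\delta)$. Thus $\delta^{K_0}\leq\omega(u)\leq1$ in $\omb$ for some constant $K_0$. Moreover $-\psi'=\omega+\Lambda\beta\psi$ for $s<\tau$.

Let $\chi=\min\{1,(d/\delta-1)_+\}$. The function $\chi\psi(u)$ is Lipschitz and vanishes outside $G$, while $P$ and $\nabla P$ are bounded in $G$. So $\chi\psi(u)P$, extended by zero, is Lipschitz in $\omb$, and the divergence theorem gives
\begin{multline*}
\int_{\om_\tau}\chi\,\big(\omega+\Lambda\beta\psi\big)(u)\,|\nabla u|\,P\cdot e\\
=\int_{\om_\tau}\chi\psi(u)\dive P+\int_{\om_\tau}\psi(u)\nabla\chi\cdot P-\int_{\der\om}\chi\psi(u)\,P\cdot\nu .
\end{multline*}
By \eqref{P1} and \eqref{beta}, the term containing $\Lambda$ is at least $C_1\int\chi\psi(u)|\nabla w|^2/d$. It therefore absorbs the contribution of the first term in \eqref{P2}. For the other terms we use \eqref{P3}, the bound $|\nabla\chi|\leq1/\delta$, and $\omega(u)|\nabla u|\geq c\,\delta^{K_0+k}$ in $G$. As $\chi=1$ where $d\geq2\delta$, we obtain
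\begin{equation}\label{hole}
E(\tau)\leq C\delta^{-K_1}\Big(S+\int_{\om_\tau\cap\{d\leq2\delta\}}|\nabla w|^2\Big),\qquad K_1=K_0+k+1 .
\end{equation}

\emph{Step 3: filling the holes from the past.} Let $C_3$ be an a-priori bound for $2\|\nabla u\|_{L^\infty(\om)}$, and set
\[
\tau_j=t_j-C_3\delta,\qquad r=(C_3\delta/c_1)^{1/k}.
\]
Since $k\geq2$, we have $2\delta\leq r\leq r_0/2$ if $\delta_0$ is small.

Let $x\in\om_\tau$ with $d(x)\leq2\delta$. Let $z\in Z$ be nearest to $x$, and let $j$ be such that $u(z)=t_j$. Then $\tau_j\leq u(x)<\tau$. By Lemma \ref{quc} at the point $z$, there is a ball of radius $c_1r$ in $B_r(z)\subset B_{2r}(x)$ on which $u<t_j-c_1r^k=\tau_j$. This ball lies in $\om_{\tau_j}$. Lemma \ref{interp}, applied to $\nabla w$ with order $kN$, yields
\[
|\nabla w(x)|^2\leq C_N\left(\delta^{-n}E(\tau_j)+\delta^{2N}\|w\|_{C^{kN+1}(\omb)}^2\right).
\]
Inserting this in \eqref{hole}, we find
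\begin{equation}\label{rec}
E(\tau)\leq C_N\,\delta^{-K_1-n}\Big(S+\sum_{j:\ \tau_j<\tau}E(\tau_j)\Big)\qquad\textrm{for every }\tau\leq t .
\end{equation}
Let $p(\tau)$ be the number of indices $j$ with $\tau_j<\tau$. For each of them $p(\tau_j)<p(\tau)$. Induction on $p(\tau)$ in \eqref{rec} gives $E(\tau)\leq C_N\delta^{-(p(\tau)+1)(K_1+n)}S$. This proves \eqref{lin} with $K=(L+1)(K_1+n)$, which does not depend on $N$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec4}

Set $w=\tu-u$. All its $C^m(\omb)$ norms are bounded in terms of the a-priori data. We first measure the error in stronger norms. Let $\eta>0$ be any number with
\begin{equation}\label{eta}
\|H-\tH\|_{C^1(\omb)}+\|f-\tilde f\|_{C^1(\der\om)}+\|g-\tilde g\|_{C^0(\der\om)}\leq\eta .
\end{equation}

New components of $\om_t$ can appear at critical points of $f$. Near such points the data control $\nabla w$ directly.

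\begin{claim}\label{bdry}
There is $s_1>0$ such that $|\nabla w(y)|\leq C\eta$ at every $y\in\der\om$ with $|\nabla_Tf(y)|\leq s_1$.
\end{claim}

\begin{proof}
On $\der\om$ we have $H=\sigma|\nabla_Tf|^2+g^2/\sigma$, and likewise for $\tH$. Subtracting and using \eqref{eta},
\[
|\ts-\sigma|\,\Big|\frac{g^2}{\sigma\ts}-|\nabla_Tf|^2\Big|\leq C\eta .
\]
At $y$ we have $g^2=\sigma H-\sigma^2|\nabla_Tf|^2\geq(\lambda L)^{-1}-\lambda^2s_1^2$. If $s_1$ is small, the second factor is thus bounded from below, and $|\ts-\sigma|(y)\leq C\eta$. The claim follows from $\der_\nu w=\tilde g/\ts-g/\sigma$ and $\nabla_Tw=\nabla_T(\tilde f-f)$.
\end{proof}

Fix a large integer $N$ and put
\[
\delta=\eta^{1/N},\qquad\mu=\|\nabla w\|_{L^\infty(\om)},\qquad q(x)=|\nabla w(x)|+\dist(x,\der\om)\,|\nabla^2w(x)| .
\]
Until the last step we assume that $\delta$ is smaller than a constant depending on $N$ and on the a-priori data. The function $q$ is Lipschitz in $\omb$, with a constant depending only on the a-priori data. We call $t\in\RR$ a \emph{good level} if
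\begin{equation}\label{good}
q\leq\delta^{k+1}\quad\textrm{in }\{x\in\omb:u(x)<t\}.
\end{equation}
The level $\min u$ is good, because the set in \eqref{good} is then empty.

\begin{claim}\label{energy}
There is $K'$, independent of $N$, such that at every good level
\begin{equation}\label{en}
\int_{\om_t}|\nabla w|^2\leq C_N\,\delta^{-K'}(\eta^2+\eta\mu).
\end{equation}
\end{claim}

\begin{proof}
Let $G$ be as in Proposition \ref{linear}, and let $\zeta=\nabla w/|\nabla u|$. In $G$ we have $|\nabla u|\geq c\,\delta^k$ by \eqref{g1}. Hence $|\zeta|\leq C\delta\leq1/2$ and $|\nabla\tu|\geq|\nabla u|/2$. We also have $|\nabla^2w|\leq C|\nabla u|$ in $G$. Indeed, this follows from \eqref{good} in $\om'$, and from \eqref{layer} outside $\om'$. Together with \eqref{g1}, these bounds give $|\nabla\zeta|\leq C/d$.

Let $\Phi(\xi)=\xi/|\xi|^2$. Its differential $D\Phi$ is symmetric and homogeneous of degree $-2$, and $D\Phi(e)=I-2e\otimes e$. In $G$ we have $\sigma\nabla u=H\Phi(\nabla u)$ and $\ts\nabla\tu=\tH\Phi(\nabla\tu)$. Therefore
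\begin{equation}\label{flux}
\ts\nabla\tu-\sigma\nabla u=A\nabla w+(\tH-H)\Phi(\nabla\tu),
\end{equation}
where
\[
A=H\int_0^1D\Phi(\nabla u+s\nabla w)\,ds=\sigma\int_0^1D\Phi(e+s\zeta)\,ds .
\]
The bounds on $\zeta$, $\nabla\zeta$ and $\nabla e$ show that $A$ satisfies \eqref{hA}, with $C_*$ depending only on the a-priori data.

The left-hand side of \eqref{flux} has zero divergence, and its normal component on $\der\om$ is $\tilde g-g$. By \eqref{eta} and \eqref{layer},
\begin{gather*}
|\dive(A\nabla w)|\leq C\delta^{-2k}\eta\quad\textrm{in }G,\\
|A\nabla w\cdot\nu|+|\nabla_Tw|\leq C\eta\quad\textrm{on }G\cap\der\om .
\end{gather*}
Since $\delta^{2N}=\eta^2$, Proposition \ref{linear} gives \eqref{en} with $K'=K+4k$.
\end{proof}

\begin{claim}\label{all}
If $N$ is large enough in terms of the a-priori data, every level is good.
\end{claim}

\begin{proof}
Let $s=\delta^{k+2}$ and $h=s^{k+1}/2$. It suffices to show that $t+h$ is good whenever $t$ is good. Take $x\in\omb$ with $u(x)<t+h$, and let $y$ be given by Lemma \ref{descent}.

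In case (b), Claim \ref{bdry} gives $q(y)=|\nabla w(y)|\leq C\delta^N$.

In case (a) we have $u(y)<t-h$. As $u$ is Lipschitz, $\om\cap B_r(y)\subset\om_t$ for $r=ch$. We apply Lemma \ref{interp} to $\nabla w$ with order $2$, and then \eqref{en} with $\mu\leq C$:
\[
q(y)\leq C\left(r^{-1-n/2}\|\nabla w\|_{L^2(\om_t)}+r\right)\leq C_N\,r^{-1-n/2}\,\delta^{(N-K')/2}+Cr .
\]
Here $r$ is a constant multiple of $\delta^{(k+1)(k+2)}$. Suppose that
\[
N\geq K'+(n+2)(k+1)(k+2)+2(k+2).
\]
Then $q(y)\leq C_N\delta^{k+2}$ in both cases. It follows that
\[
q(x)\leq q(y)+Cs\leq C_N\delta^{k+2}\leq\delta^{k+1}.
\]
None of the constants depends on $t$, so the step can be repeated indefinitely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (Conclusion)]
By Claim \ref{all}, \eqref{en} holds with $\om_t=\om$. Lemma \ref{interp}, with order $N$ and $r=\delta$, gives
\[
\mu^2\leq C_N\,\delta^{-K'-n}(\eta^2+\eta\mu),\qquad\textrm{hence}\qquad\mu\leq C_N\,\delta^{-K'-n}\eta .
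\]
From the identity $(\ts-\sigma)|\nabla u|^2=\tH-H-\ts\,\nabla w\cdot(\nabla u+\nabla\tu)$ we deduce the weighted estimate
\begin{equation}\label{weighted}
|\sigma-\ts|\,|\nabla u|^2\leq C_N\,\delta^{-K'-n}\eta\qquad\textrm{in }\om .
\end{equation}

We remove the weight as in \cite{ADFV}. Outside $\om'$ it is bounded from below by \eqref{layer}. For $x\in\om'$, Lemma \ref{quc} provides a ball of radius $c_1\delta$ in $B_\delta(x)$ on which $|\nabla u|\geq c_1\delta^k$. We use \eqref{weighted} on this ball and apply Lemma \ref{interp} to $\sigma-\ts$, with order $N$. With $K''=K'+n+2k$, the result is
\begin{equation}\label{final}
\|\sigma-\ts\|_{L^\infty(\om)}\leq C_N\big(\delta^{-K''}\eta+\delta^N\big)\leq C_N\,\eta^{1-K''/N}.
\end{equation}
We take $N>K''$. The bound by $C_N\eta^{1-K''/N}$ then holds also when $\eta$ is not small, because $|\sigma-\ts|\leq\lambda$.

Finally, let $\ep>0$ satisfy \eqref{err}. For each $\theta'\in(0,1)$ there is $m$ such that the Gagliardo--Nirenberg inequality $\|F\|_{C^1}\leq C\|F\|_{L^2}^{\theta'}\|F\|_{C^m}^{1-\theta'}$ holds on $\omb$ and on $\der\om$. Hence \eqref{eta} holds with $\eta=C\ep^{\theta'}$, where $C$ depends also on $\theta'$. Choosing $\theta'$ and $N$ with $\theta'(1-K''/N)\geq\theta$, we obtain \eqref{thesis} for $\ep\leq1$, and the case $\ep>1$ is trivial.

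Any two smooth pairs with positive conductivities satisfy \eqref{hs} and \eqref{hf} for suitable $\lambda$ and $(M_m)$. Uniqueness follows by letting $\ep\to0$.
\end{proof}

\section{Proof of Theorem \ref{choice}}\label{Sec5}

If $f$ is well chosen, then $\nabla u\neq0$ on $\der\om$ for every conductivity. Indeed, at each boundary point either $\nabla_Tf\neq0$ or the Hopf lemma applies. This is the argument of \cite[Lemma 3.4]{ADFV}.

\begin{proof}[Proof of (i)]
Here constants depend only on $\om$, $f$, $\lambda$ and $(M_m)$. The class \eqref{hs} is compact in $C^\infty(\omb)$, so \eqref{layer} holds with uniform $\rho$ and $c_0$.

Identify $\RR^2$ with $\mathbb C$. The function $\der_zu$ satisfies $|\der_{\bar z}\der_zu|\leq C|\der_zu|$. By the similarity principle \cite[Chapter III]{V}, this inequality implies $\der_zu=\exp(b)F$, with $F$ holomorphic in $\om$ and $\|b\|_{L^\infty(\om)}\leq C$. Thus $|F|\leq C$ in $\om$, and $|F|\geq c$ within distance $2\rho$ of $\der\om$. By the theorems of Montel and Hurwitz, the number of zeros $z_1,\dots,z_J$ of $F$, counted with multiplicity, is uniformly bounded.

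The function $F_0=F/\prod_j(z-z_j)$ is holomorphic and has no zeros. It satisfies $c\leq|F_0|\leq C$ within distance $\rho$ of $\der\om$. The maximum principle for $F_0$ and $1/F_0$ extends these bounds to $\om$. Hence $H$ is comparable to $\prod_j|z-z_j|^2$ with uniform constants, and Remark \ref{product} applies.
\end{proof}

For (ii) and (iii) we use a standard transversality argument, in the spirit of \cite{U,AC}. The parametric transversality theorem \cite[Chapter 2]{GP} states that, if $0$ is a regular value of a smooth map $(x,a)\mapsto\Psi(x,a)\in\RR^n$, with $x$ in a manifold and $a$ in an open subset of $\RR^m$, then $0$ is a regular value of $\Psi(\cdot,a)$ for almost every $a$.

Given $x\in\om$ and $v\in\RR^n\setminus\{0\}$, let $\Gamma$ be the dipole potential defined by
\[
\dive(\sigma\nabla\Gamma)=v\cdot\nabla\delta_x\ \textrm{ in }\om,\qquad\Gamma=0\ \textrm{ on }\der\om,
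\]
where $\delta_x$ is the Dirac mass at $x$. It is a derivative of the Green function with respect to its pole, and it is smooth in $\omb\setminus\{x\}$.

\begin{claim}\label{dipole}
The function $\der_\nu\Gamma$ does not vanish on any nonempty open subset of $\der\om$.
\end{claim}

\begin{proof}
Otherwise $\Gamma=0$ in the connected set $\om\setminus\{x\}$, by unique continuation. Then $\Gamma$ is a nonzero finite combination of derivatives of $\delta_x$. By ellipticity $\dive(\sigma\nabla\Gamma)$ has order at least two, whereas $v\cdot\nabla\delta_x$ has order one.
\end{proof}

\begin{proof}[Proof of (ii)]
Fix $\sigma$, and let $u_\varphi$ be the potential with voltage $\varphi$. We first show that $V_x=\{\nabla u_\varphi(x):\varphi\in C^\infty(\der\om)\}$ equals $\RR^n$ for every $x\in\omb$. If $x\in\om$, Green's formula gives
\[
-v\cdot\nabla u_\varphi(x)=\int_{\der\om}\sigma\varphi\,\der_\nu\Gamma ,
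\]
so no $v\neq0$ is orthogonal to $V_x$, by Claim \ref{dipole}. If $x\in\der\om$, the tangential part of $\nabla u_\varphi(x)$ is arbitrary, and the Hopf lemma for $\varphi(y)=-|y-x|^2$ shows that $\nu(x)\in V_x$.

The map $\varphi\mapsto u_\varphi$ is continuous from $C^2(\der\om)$ to $C^1(\omb)$. By density and the compactness of $\omb$, there is $m$ such that $\nabla u_{\varphi_1},\dots,\nabla u_{\varphi_m}$ span $\RR^n$ at every point of $\omb$. Fix $\xi_i$ for $i>m$. The map $(x,\xi_1,\dots,\xi_m)\mapsto\nabla u(x)$ is a submersion on $\om\times\RR^m$ and on $\der\om\times\RR^m$. Hence, for almost every $(\xi_1,\dots,\xi_m)$, zero is a regular value of $\nabla u$ both on $\om$ and on $\der\om$. As $\dim\der\om<n$, this means that $u$ is a Morse potential. The Morse property is open, hence measurable, and Fubini's theorem gives the first assertion.

For the second, let $\mathcal U_L$ be the interior, in the $C^\infty$ topology, of the set of pairs $(\sigma,f)$ for which $H$ has regular zeros with constant $L$. Near a pair with a Morse potential, the inverse function theorem gives \eqref{prod} with uniform constants. So each such pair belongs to some $\mathcal U_L$. The functions $p_L(\sigma)=\mathbb P\{(\sigma,f)\in\mathcal U_L\}$ are lower semicontinuous by Fatou's lemma, and they increase to $1$ as $L\to\infty$. The increasing open sets $\{p_L>1-\alpha\}$ cover the compact class \eqref{hs}, so one of them contains it.
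\end{proof}

\begin{proof}[Proof of (iii)]
Openness follows from the continuity of $\sigma\mapsto u\in C^2(\omb)$. For density, fix $\sigma$ and a point $x$ of the compact set $Z\subset\om$. Given $b\in C_c^\infty(\om\setminus\{x\})$, let $\dot u_b$ be the derivative at $s=0$ of the potential for the conductivity $\sigma\exp(sb)$. It solves $\dive(\sigma\nabla\dot u_b)=-\dive(b\sigma\nabla u)$ and vanishes on $\der\om$. Hence
\[
-v\cdot\nabla\dot u_b(x)=\int_\om b\,\sigma\nabla u\cdot\nabla\Gamma .
\]
Suppose that this vanishes for some $v\neq0$ and all $b$. Then $\nabla u\cdot\nabla\Gamma=0$ in $\omb\setminus\{x\}$, and so $\der_\nu u\,\der_\nu\Gamma=0$ on $\der\om$. Since $\der_\nu u\neq0$ near a maximum point of $f$, this contradicts Claim \ref{dipole}. The vectors $\nabla\dot u_b(x)$ therefore span $\RR^n$.

By compactness there are $b_1,\dots,b_m\in C_c^\infty(\om)$ and a neighborhood $U\Subset\om$ of $Z$ such that the $\nabla\dot u_{b_i}$ span $\RR^n$ at every point of $\overline U$. Let $u^a$ be the potential for $\sigma\exp(\sum_ia_ib_i)$. It depends smoothly on $(x,a)$. For small $a\in\RR^m$, all critical points of $u^a$ lie in $U$, and $(x,a)\mapsto\nabla u^a(x)$ is a submersion for $x\in U$. By parametric transversality, $u^a$ is a Morse potential for almost every small $a$.
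\end{proof}

\end{document}
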